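\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Bs}{B^{\sigma}_{2,1}}
\newcommand{\Bm}{B^{\sigma-1}_{2,1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\title{\textbf{A short proof of exponential stability for the\\
hydrodynamic model for semiconductors\\ in the critical Besov space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
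Fang, Xu and Zhang proved that small perturbations of a constant state of the
multidimensional hydrodynamic model for semiconductors exist globally and decay
exponentially in the critical Besov space $B^{1+N/2}_{2,1}$. We give a short,
self-contained proof. Subtracting a multiple of the electric field from the velocity
turns the model into a symmetric hyperbolic system in which every component is damped.
A Fourier weight built from the initial data replaces the Besov space by a Hilbert space,
with constants independent of the data. One energy inequality then gives both existence
and decay, at any rate below that of the linearized problem. No para-product and no local
existence theorem is used.
\end{abstract}

\noindent\textbf{Keywords:} Hydrodynamic model; exponential stability; classical
solutions; critical Besov space; frequency weight.\\

\noindent\textbf{AMS subject classification:} 35L65, 76X05, 35B40

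\section{Introduction and Main Result}

Hydrodynamic models describe the charge carriers in a semiconductor as a compressible
fluid, driven by its own electric field and slowed down by collisions. They keep the
inertial effects that drift-diffusion models discard, at a much lower cost than a kinetic
description. We consider the unipolar model with a barotropic pressure (see
Ref.~\cite{DM}),
\begin{equation}\label{EP}
\begin{cases}
n_t+\dv(n\bu)=0,\\
\bu_t+(\bu\cdot\nabla)\bu+\frac1n\nabla p(n)=\nabla\Phi-\frac{\bu}{\tau},\\
\Delta\Phi=n-\bar n,
\end{cases}
\end{equation}
for $t\geqslant0$ and $x\in\R^N$, $N\geqslant2$. Here $n>0$ is the density of the
electrons, $\bu=(u^1,\dots,u^N)$ is their velocity and $\Phi$ is the potential. The
relaxation time $\tau$ and the background density $\bar n$ are positive constants, and
\begin{equation}\label{pressure}
p(n)=An^\gamma,\qquad A>0,\quad\gamma\geqslant1.
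\end{equation}
We prescribe
\begin{equation}\label{data}
(n,\bu)|_{t=0}=(n_0,\bu_0).
\end{equation}
As in Ref.~\cite{FXZ}, the Poisson equation and its condition at infinity are read as
$\be:=\nabla\Phi=\nabla\Delta^{-1}(n-\bar n)$. For a field in $L^2$, this means that
$\be$ is curl-free and $\dv\be=n-\bar n$.

Exponential stability of small smooth solutions goes back to Luo, Natalini and Xin
\cite{LNX} in one dimension. In several dimensions it was proved by Hsiao, Markowich and
Wang \cite{HMW} and by Al\`{\i} \cite{A}, in Sobolev spaces of integer order greater than
$1+\frac N2$. More recent results in such spaces, including large data under strong
damping, are found in Refs.~\cite{CTZ,CJ,PSX}. Fang, Xu and Zhang \cite{FXZ} reached the
critical space $\Bs$, $\sigma=1+\frac N2$. They build a local theory in that space,
estimate each dyadic block of the solution and of its time derivative, and recover the
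dissipation of $n$ and $\be$ from auxiliary inequalities at high and low frequencies.
Later treatments of related systems at critical regularity, such as
Refs.~\cite{X,XK,D}, organize the dissipation more systematically. They still rest on
blockwise estimates, para-differential calculus and a separate local theory.

Our purpose is to prove the main theorem of Ref.~\cite{FXZ} without these tools.

\begin{thm}\label{main}
Let $\sigma=1+\frac N2$, and fix a number $\mu$ such that
\begin{equation}\label{mu}
0<\mu\leqslant\frac1{2\tau},\qquad \mu\Big(\frac1\tau-\mu\Big)<\bar n.
\end{equation}
There are $\delta_0,C_0>0$, depending only on $N,A,\gamma,\tau,\bar n$ and $\mu$, with the
following property. If $\be_0:=\nabla\Delta^{-1}(n_0-\bar n)$ and
$U_0:=(n_0-\bar n,\bu_0,\be_0)\in\Bs$ satisfy $\|U_0\|_{\Bs}\leqslant\delta_0$, then
\eqref{EP}--\eqref{data} has a unique global solution with
$$U:=(n-\bar n,\bu,\nabla\Phi)\in\cC([0,\infty),\Bs)\cap\cC^1([0,\infty),\Bm).$$
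This solution belongs to $\cC^1([0,\infty)\times\R^N)$, and
\begin{equation}\label{decay}
\|U(t)\|_{\Bs}+\|U_t(t)\|_{\Bm}\leqslant C_0\|U_0\|_{\Bs}\exp(-\mu t),\qquad t\geqslant0.
\end{equation}
\end{thm}

\begin{rem}
The choice $\mu=\frac12\min\{1,\bar n\}\min\{\tau,1/\tau\}$ always satisfies \eqref{mu}.
It gives Theorem 1.2 of Ref.~\cite{FXZ}, with the dependence of the rate on $\tau$ stated
in Remark 1.3 there. The large-data local theorem and the vorticity estimate of that paper
are separate results, which we neither use nor discuss.
\end{rem}

\begin{rem}
The linearized density solves
$\rho_{tt}+\rho_t/\tau+(\bar n-p'(\bar n)\Delta)\rho=0$. The slowest modes of this
equation decay at the rate
$\mu_*=\frac1{2\tau}-\big(\frac1{4\tau^2}-\bar n\big)_+^{1/2}$. Condition \eqref{mu} admits
every $\mu\in(0,\mu_*)$, and also $\mu=\mu_*$ when $4\bar n\tau^2>1$.
\end{rem}

\begin{rem}
The proof combines two devices, each of which has precedents.

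(1) We place $U_0$ in a Hilbert space $Y\subset\Bs$ that depends on $U_0$, and run the
ordinary energy method in $Y$. The description of such an $\ell^1$-type space as a union
of weighted $L^2$ spaces is due to Beurling \cite{Be}; see Herz \cite{He} for the link
with Besov spaces. Our weight is made from a frequency envelope in the sense of Tao
\cite{Ta}. Weights adapted to the data are used for continuity properties of dispersive
flows in Refs.~\cite{KT,CCT}, and Ref.~\cite{ABITZ} gives an abstract approach to such
properties. The closest use in fluid mechanics that we know is by Hmidi \cite{Hm} and
Hmidi and Sulaiman \cite{HS}, who put critical data in a smaller, data-dependent Besov
space. Their space is still of $\ell^1$ type. Ours is a Hilbert space, so the equations
need not be localized in frequency.

(2) After the symmetrization by the sound speed (see Refs.~\cite{STW,FXZ}), we replace
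$\bu$ by $\bu-\mu\be$ (in units where $\bar n=p'(\bar n)=1$). This is the analogue of the
classical unknown $v_t+\mu v$ for damped wave equations \cite{Te}. It takes the place of
the cross terms and damped modes used in Refs.~\cite{D,CJ}. The Poisson equation becomes a
constraint whose defect is damped, as in Ref.~\cite{BFHR}, so it can be ignored while the
solution is constructed.
\end{rem}

Section 2 constructs the weight and proves the inequalities that go with it. Section 3
derives the fully damped system, and Section 4 contains its \textit{a-priori} estimates.
Section 5 solves it and completes the proof of Theorem \ref{main}. Besides elementary
Fourier analysis, we use only the Cauchy--Lipschitz theorem and Gronwall's inequality.

All functions are real-valued and defined on $\R^N$. We write $\hat f$ for the unitary
Fourier transform and $\jb\xi=1+|\xi|$. Unless otherwise stated, constants depend only on
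$N,A,\gamma,\tau,\bar n,\mu$. In particular, \emph{they never depend on the weight}.

\section{Fourier Analysis with an Adapted Weight}

Let $\Gamma_q=\{\xi:2^q\leqslant\jb\xi<2^{q+1}\}$ for $q\geqslant0$. We use the norm
$$\|f\|_{B^s_{2,1}}=\sum_{q\geqslant0}2^{qs}\|\hat f\|_{L^2(\Gamma_q)},$$
which is equivalent to the usual one by Plancherel's theorem. Clearly
$B^s_{2,1}\hookrightarrow H^s$. Since $|\Gamma_q|\leqslant C2^{qN}$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{wiener}
\|\hat f\|_{L^1}\leqslant C\|f\|_{\Bm},\qquad
\|\jb\xi\hat f\|_{L^1}\leqslant C\|f\|_{\Bs}.
\end{equation}
Hence $\Bs\hookrightarrow W^{1,\infty}$, and $\Bm$ embeds in the space $\cC_0$ of
continuous functions vanishing at infinity.

Given $\omega:[1,\infty)\to(0,\infty)$, let $\Lambda$ be the Fourier multiplier with symbol
$\omega(\jb\xi)$, and define two Hilbert spaces $Y\subset X$ by
$$\|f\|_Y=\|\Lambda f\|_{L^2},\qquad \|f\|_X=\|\jb D^{-1}\Lambda f\|_{L^2}.$$
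Note that $\|f\|_X+\|\nabla f\|_X\leqslant2\|f\|_Y$, and that multipliers with bounded
symbols act boundedly on both spaces.

\begin{lem}\label{weight}
For each $U_0\in\Bs$ there is a continuous weight $\omega$ such that
\begin{equation}\label{growth}
\frac{r'}r\leqslant\frac{\omega(r')}{\omega(r)}\leqslant\Big(\frac{r'}r\Big)^{\sigma+1}
\qquad(1\leqslant r\leqslant r')
\end{equation}
and, for all $f$,
\begin{equation}\label{embed}
\|U_0\|_Y\leqslant C\|U_0\|_{\Bs},\qquad
\|f\|_{\Bs}\leqslant C\|f\|_Y,\qquad \|f\|_{\Bm}\leqslant C\|f\|_X,
\end{equation}
where $C$ depends only on $N$. Moreover, there is a sequence $\varepsilon_Q\to0$, depending
on $U_0$, such that
\begin{equation}\label{tail}
\begin{split}
\|f\|_{\Bs}&\leqslant 2^{Q\sigma}\|f\|_{L^2}+\varepsilon_Q\|f\|_Y,\\
\|f\|_{\Bm}&\leqslant 2^{Q\sigma}\|f\|_{L^2}+\varepsilon_Q\|f\|_X.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
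We may assume $U_0\neq0$, since any other weight of this kind serves for $U_0=0$. Put
$a_q=2^{q\sigma}\|\hat U_0\|_{L^2(\Gamma_q)}/\|U_0\|_{\Bs}$, so that $\sum a_q=1$, and
define
$$\theta(r)=\sum_{q\geqslant0}a_q\min\Big\{\frac r{2^q},\frac{2^q}r\Big\},\qquad
\omega(r)=\frac{r^\sigma}{\sqrt{\theta(r)}}.$$
The function $r\theta(r)$ is nondecreasing and $\theta(r)/r$ is nonincreasing. Thus
$\omega(r')/\omega(r)$ lies between $(r'/r)^{\sigma-1/2}$ and $(r'/r)^{\sigma+1/2}$, which
gives \eqref{growth}. From $\theta(2^q)=\sum_ja_j2^{-|q-j|}$ we get
$$a_q\leqslant\theta(2^q),\qquad\sum_{q\geqslant0}\theta(2^q)\leqslant3.$$
On $\Gamma_q$ we have
$\omega(2^q)\leqslant\omega(\jb\xi)\leqslant2^{\sigma+1}\omega(2^q)$. Therefore
$$\|U_0\|_Y^2\leqslant C\|U_0\|_{\Bs}^2\sum_q\frac{a_q^2}{\theta(2^q)}
\leqslant C\|U_0\|_{\Bs}^2,$$
while the Cauchy--Schwarz inequality yields
$$\sum_{q\geqslant Q}2^{q\sigma}\|\hat f\|_{L^2(\Gamma_q)}
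\leqslant\Big(\sum_{q\geqslant Q}\theta(2^q)\Big)^{1/2}\|f\|_Y.$$
Applied to $\jb D^{-1}f$, this gives the same bound with $\sigma-1$ and $X$ in place of
$\sigma$ and $Y$, up to a factor $2$. Taking $Q=0$ proves \eqref{embed}. In both cases the
terms with $q<Q$ add up to at most $2^{Q\sigma}\|f\|_{L^2}$, which proves \eqref{tail}.
\end{proof}

By \eqref{tail}, convergence in $L^2$ of a bounded sequence of $Y$ (resp.\ $X$) implies
convergence in $\Bs$ (resp.\ $\Bm$). This will give continuity in time. The next lemma
contains all the nonlinear estimates that we need; its second part is a commutator
inequality of Kato--Ponce type \cite{KP}.

\begin{lem}\label{calculus}
Let $\omega$ be given by Lemma \ref{weight}.

{\rm(i)} $\|fg\|_X\leqslant C\|f\|_X\|g\|_X$ and $\|fg\|_Y\leqslant C\|f\|_Y\|g\|_Y$.

{\rm(ii)} If $f,g\in Y$ and $\hat g$ has compact support, then
$$\|\Lambda(f\partial_jg)-f\partial_j\Lambda g\|_{L^2}\leqslant C\|f\|_Y\|g\|_Y.$$

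{\rm(iii)} If $\phi$ is analytic near $0$ and vanishes there to order $l\geqslant1$, then
$\|\phi(f)\|_Y\leqslant C_\phi\|f\|_Y^l$ whenever $\|f\|_Y\leqslant c_\phi$. The positive
constants $c_\phi,C_\phi$ depend only on $\phi$ and $N$.
\end{lem}

\begin{proof}
Write $r=\jb\xi$, $s=\jb\eta$ and $d=\jb{\xi-\eta}$, so that $|r-s|\leqslant d$.

(i) Let $\nu(r)$ be $\omega(r)/r$ or $\omega(r)$. By \eqref{growth}, $\nu$ is
nondecreasing and $\nu(2r)\leqslant C\nu(r)$. Hence $\nu(r)\leqslant C(\nu(s)+\nu(d))$.
Young's inequality for convolutions gives, in the corresponding norm,
$$\|fg\|\leqslant C\big(\|\hat f\|_{L^1}\|g\|+\|f\|\,\|\hat g\|_{L^1}\big),$$
and we conclude by \eqref{wiener} and \eqref{embed}.

(ii) We claim that
$$s\,|\omega(r)-\omega(s)|\leqslant C\big(d\,\omega(s)+\omega(d)\,s\big).$$
If $d\leqslant s/2$, then $r/s\in[\frac12,\frac32]$, and $\omega(r)/\omega(s)$ lies between
$1$ and $(r/s)^{\sigma+1}$. So $|\omega(r)-\omega(s)|\leqslant C\omega(s)d/s$. If $d>s/2$,
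then $r,s\leqslant3d$, so $\omega(r)+\omega(s)\leqslant C\omega(d)$. This proves the claim.
The Fourier transform of the commutator is bounded by
$C\int s\,|\omega(r)-\omega(s)|\,|\hat f(\xi-\eta)|\,|\hat g(\eta)|\,d\eta$. By Young's
inequality, its $L^2$ norm is at most
$$C\big(\|\jb\xi\hat f\|_{L^1}\|g\|_Y+\|f\|_Y\|\jb\xi\hat g\|_{L^1}\big)
\leqslant C\|f\|_Y\|g\|_Y.$$

(iii) By (i), $\|f^k\|_Y\leqslant C^{k-1}\|f\|_Y^k$. Sum the Taylor series of $\phi$.
\end{proof}

\section{Reformulation as a Fully Damped System}

We first normalize the constants. With $c=\sqrt{p'(\bar n)}$ and $\lambda=\sqrt{\bar n}$,
set
$$(n,\bu,\be)(t,x)=(\bar n\tilde n,\,c\tilde\bu,\,c\lambda\tilde\be)(\lambda t,\lambda x/c).$$
The new unknowns solve \eqref{EP} with $\bar n=1$, $A\gamma=1$ and relaxation time
$\lambda\tau$. The rate $\mu$ becomes $\mu/\lambda$, condition \eqref{mu} is preserved, and
the Besov norms change by bounded factors. We therefore assume from now on that
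$\bar n=A\gamma=1$. Then \eqref{mu} reads
\begin{equation}\label{beta}
\frac1\tau-\mu\geqslant\mu>0,\qquad\beta:=1-\mu\Big(\frac1\tau-\mu\Big)>0.
\end{equation}

Let $\kappa=\frac{\gamma-1}2$ and $m=\int_1^ns^{\kappa-1}ds$. Then $n=1+h(m)$, where
$$h(m)=(1+\kappa m)^{1/\kappa}-1\quad(\gamma>1),\qquad h(m)=\exp(m)-1\quad(\gamma=1).$$
In both cases $h$ is an analytic diffeomorphism from $I=\{m:1+\kappa m>0\}$ onto
$(-1,\infty)$, with $h(m)=m+O(m^2)$ and $(1+\kappa m)h'(m)=n$.

Let $P=\nabla\Delta^{-1}\dv$ be the orthogonal projection of $L^2$ onto curl-free fields,
and let $\cR_j=\partial_j\nabla\Delta^{-1}$. These are multipliers with bounded symbols.
The Poisson equation and the mass equation give $\be_t=-P(n\bu)$. Thus \eqref{EP} is
equivalent to
\begin{equation}\label{sym}
\begin{cases}
m_t+\bu\cdot\nabla m+(1+\kappa m)\dv\bu=0,\\
\bu_t+\bu\cdot\nabla\bu+(1+\kappa m)\nabla m+\frac{\bu}\tau-\be=0,\\
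\be_t+P\bu+P(h(m)\bu)=0,
\end{cases}
\end{equation}
together with $P\be=\be$ and the constraint
\begin{equation}\label{constraint}
\dv\be=h(m).
\end{equation}

Now introduce
$$\bw=\bu-\mu\be,\qquad V=(m,\bw,\be).$$
From here on, $\bu$ stands for $\bw+\mu\be$. The constraint allows us to write
$$\dv\bu=\dv\bw+\mu h(m),\qquad
\bu\cdot\nabla\bu=\bu\cdot\nabla\bw+\mu\sum_ju^j\cR_jh(m).$$
We insert these identities in \eqref{sym} and subtract $\mu$ times the third equation from
the second. The result is
\begin{equation}\label{damped}
V_t+F(V)=0,\qquad F(V):=LV+M(V,V)+G(V),
\end{equation}
where, for $Z=(z_1,\mathbf z_2,\mathbf z_3)$,
$$LV=\begin{pmatrix}\dv\bw+\mu m\\ \nabla m+(\frac1\tau-\mu P)\bw-\beta\be\\
P\bw+\mu\be\end{pmatrix},\qquad
M(V,Z)=\begin{pmatrix}\bu\cdot\nabla z_1+\kappa m\dv\mathbf z_2\\
\bu\cdot\nabla\mathbf z_2+\kappa m\nabla z_1\\0\end{pmatrix},$$
$$G(V)=\begin{pmatrix}\mu\{(1+\kappa m)h(m)-m\}\\
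\mu\sum_ju^j\cR_jh(m)-\mu P(h(m)\bu)\\ P(h(m)\bu)\end{pmatrix}.$$
The map $M$ is bilinear. The map $G$ vanishes to second order at $0$ and loses no
derivative.

We study \eqref{damped} in the Hilbert space
$$\cH=\{(m,\bw,\be)\in L^2:P\be=\be\},\qquad
(V,V')=\int\big(mm'+\bw\cdot\bw'+\beta\,\be\cdot\be'\big)\,dx.$$
The $L^2$ and $Y$ norms of such triples will be computed with this scalar product, which
only changes them to equivalent ones. The third component of $F(V)$ is curl-free, so $F$
takes its values in $\cH$.

\begin{lem}\label{structure}
For $Z\in\cH\cap H^1$ and $V\in W^{1,\infty}$,
$$(LZ,Z)\geqslant\mu\|Z\|_{L^2}^2,\qquad
|(M(V,Z),Z)|\leqslant C\|\nabla V\|_{L^\infty}\|Z\|_{L^2}^2.$$
\end{lem}

\begin{proof}
In $(LZ,Z)$, the terms coupling $z_1$ and $\mathbf z_2$ cancel after an integration by
parts. Those coupling $\mathbf z_2$ and $\mathbf z_3$ cancel because $P$ is self-adjoint
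and $P\mathbf z_3=\mathbf z_3$. Since $0\leqslant P\leqslant1$, what remains is at least
$$\int\Big(\mu z_1^2+\Big(\frac1\tau-\mu\Big)|\mathbf z_2|^2
+\mu\beta|\mathbf z_3|^2\Big)dx,$$
and \eqref{beta} gives the first inequality. The second follows from
$$(M(V,Z),Z)=-\int\Big(\tfrac12(z_1^2+|\mathbf z_2|^2)\dv\bu
+\kappa z_1\mathbf z_2\cdot\nabla m\Big)dx.\qedhere$$
\end{proof}

Lemma \ref{structure} does not require \eqref{constraint}. The constraint can be recovered
afterwards, as follows. Call $V$ \emph{regular} on $[0,T]$ if
$$V\in\cC([0,T],H^1\cap W^{1,\infty})\cap\cC^1([0,T],\cH)$$
and $m$ takes its values in a compact subset of $I$. The chain rule applies to $h(m)$ for
such $V$, so the computations above are justified.

\begin{lem}\label{equiv}
Let $V$ be regular and satisfy \eqref{constraint} at $t=0$. Then $V$ solves \eqref{damped}
if and only if $(1+h(m),\bu,\be)$ solves \eqref{EP}.
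\end{lem}

\begin{proof}
Under \eqref{constraint}, the systems \eqref{sym} and \eqref{damped} are equivalent. It
thus suffices to show that \eqref{damped} propagates \eqref{constraint}. Put $n=1+h(m)$ and
$\zeta=h(m)-\dv\be$. The first equation of \eqref{damped} is
$$m_t+\bu\cdot\nabla m+(1+\kappa m)(\dv\bu+\mu\zeta)=0.$$
Multiplying it by $h'(m)$ gives $n_t+\dv(n\bu)=-\mu n\zeta$. The divergence of the third
equation is $\dv\be_t+\dv(n\bu)=0$. Hence $\zeta_t=-\mu n\zeta$. This is a linear ordinary
differential equation in $L^2$ with $\zeta(0)=0$, so $\zeta\equiv0$.
\end{proof}

\section{A-priori Estimates}

Fix a weight as in Lemma \ref{weight}, and let
$$\cB=\{V\in\cH\cap Y:\|V\|_Y\leqslant\delta_1\}.$$
We choose $\delta_1\in(0,1]$, independently of the weight, so small that two properties
hold on $\cB$. First, $m$ takes its values in a fixed compact subset of $I$. Second, Lemma
\ref{calculus}(iii) applies to $h(m)$ and $h'(m)-1$, with $l=1$, and to
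$(1+\kappa m)h(m)-m$, with $l=2$. (Only the vanishing to order at least $l$ matters.)
Together with Lemma \ref{calculus}(i), this gives for $V\in\cB$
\begin{equation}\label{bounds}
\begin{gathered}
\|h(m)\|_Y+\|h'(m)-1\|_Y\leqslant C\|V\|_Y,\\
\|G(V)\|_Y\leqslant C\|V\|_Y^2,\qquad\|F(V)\|_X\leqslant C\|V\|_Y.
\end{gathered}
\end{equation}

\begin{prop}\label{energy}
There is $C_1>0$ such that, if $V\in\cB$ and $\hat V$ has compact support, then
\begin{equation}\label{coercive}
(\Lambda F(V),\Lambda V)\geqslant\mu\|V\|_Y^2-C_1\|V\|_Y^3.
\end{equation}
\end{prop}

\begin{proof}
Since $\Lambda$ commutes with $L$,
$$\Lambda F(V)=L\Lambda V+M(V,\Lambda V)
+\{\Lambda M(V,V)-M(V,\Lambda V)\}+\Lambda G(V).$$
Apply Lemma \ref{structure} with $Z=\Lambda V$ to the first two terms, using
$\|\nabla V\|_{L^\infty}\leqslant C\|V\|_Y$. By Lemma \ref{calculus}(ii) and
\eqref{bounds}, the last two terms have $L^2$ norm at most $C\|V\|_Y^2$.
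\end{proof}

Differences need only be estimated in $L^2$.

\begin{prop}\label{difference}
Let $V\in\cB$. Let $V'\in\cH\cap H^1\cap W^{1,\infty}$, with $m'$ taking its values in a
compact set $K\subset I$, and put $Z=V-V'$. Then
\begin{equation}\label{lip}
\|F(V)-F(V')\|_{L^2}\leqslant C'\|Z\|_{H^1},\qquad
(F(V)-F(V'),Z)\geqslant-C'\|Z\|_{L^2}^2,
\end{equation}
where $C'$ also depends on $K$ and on a bound for $\|V'\|_{W^{1,\infty}}$. In particular,
$C'$ is uniform for $V'\in\cB$.
\end{prop}

\begin{proof}
We have
$$F(V)-F(V')=LZ+M(V',Z)+\{M(Z,V)+G(V)-G(V')\}.$$
The first two terms satisfy both estimates, the second one by Lemma \ref{structure}. It
remains to bound the braces by $C'\|Z\|_{L^2}$ in $L^2$. For $M(Z,V)$ this follows from
$\|\nabla V\|_{L^\infty}\leqslant C$. In $G$, the first component and the product $h(m)\bu$
are pointwise Lipschitz functions of $V$ on the range considered, and $P$ is bounded on
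$L^2$. For the remaining term, write
$$u^j\cR_jh(m)-u'^j\cR_jh(m')=(u^j-u'^j)\cR_jh(m)+u'^j\cR_j\big(h(m)-h(m')\big).$$
Here $\|\cR_jh(m)\|_{L^\infty}\leqslant C\|h(m)\|_Y\leqslant C$, and $\cR_j$ is bounded on
$L^2$.
\end{proof}

\section{Global Existence and Exponential Stability}

We first solve \eqref{damped}, by the frequency truncation method of Friedrichs (see, e.g.,
Ref.~\cite{BCD}). The approximate solutions are global from the start.

\begin{prop}\label{global}
Let $\delta_2=\min\{\frac{\delta_1}4,\frac\mu{2C_1}\}$. If $V_0\in\cH\cap Y$ and
$\|V_0\|_Y\leqslant\delta_2$, then \eqref{damped} has a solution
$V\in\cC([0,\infty),\Bs)\cap\cC^1([0,\infty),\cH)$ with $V(0)=V_0$ and
\begin{equation}\label{Ydecay}
\|V(t)\|_Y\leqslant2\|V_0\|_Y\exp(-\mu t),\qquad t\geqslant0.
\end{equation}
\end{prop}

\begin{proof}
(\textbf{Approximation}) For $k\geqslant2$, let $J_k$ be the multiplier by the indicator
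function of $\{\jb\xi\leqslant k\}$. It is an orthogonal projection in $\cH$ and commutes
with $\Lambda$. On $J_k\cH$ the norms of $L^2$, $H^1$ and $Y$ are equivalent, so $J_kF$ is
Lipschitz on $\cB\cap J_k\cH$ by \eqref{lip}. Hence the ordinary differential equation
$$V^k_t+J_kF(V^k)=0,\qquad V^k(0)=J_kV_0,$$
has a unique solution in $J_k\cH$, which continues as long as it stays in the interior of
$\cB$.

Let $y=\|V^k\|_Y$. Since $F(0)=0$, either $y\equiv0$ or $y$ never vanishes. In the second
case, \eqref{coercive} gives
$$y'+\mu y\leqslant C_1y^2,\qquad\text{that is,}\qquad
\frac d{dt}\,\frac{\exp(-\mu t)}{y}\geqslant-C_1\exp(-\mu t).$$
Integrating and using $y(0)\leqslant\|V_0\|_Y\leqslant\mu/(2C_1)$, we find
$$\frac{\exp(-\mu t)}{y(t)}\geqslant\frac1{y(0)}-\frac{C_1}\mu\geqslant\frac1{2y(0)}.$$
So $V^k$ satisfies \eqref{Ydecay}. In particular $y\leqslant\delta_1/2$, and $V^k$ is
global.

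(\textbf{Convergence}) We have $V^k_t+F(V^k)=(1-J_k)F(V^k)$. Since $\sigma\geqslant2$, the
space $X$ embeds in $H^1$ by \eqref{embed}. By \eqref{bounds}, the right-hand side therefore
has $L^2$ norm at most $C/k$. Then \eqref{lip} gives
$$\frac d{dt}\|V^k-V^l\|_{L^2}^2\leqslant C\|V^k-V^l\|_{L^2}^2
+C\Big(\frac1k+\frac1l\Big)^2.$$
As $J_kV_0\to V_0$ in $L^2$, Gronwall's inequality shows that $(V^k)$ is a Cauchy sequence
in $\cC([0,T],\cH)$ for every $T$. It is bounded in $Y$, so by \eqref{tail} it is also a
Cauchy sequence in $\cC([0,T],\Bs)$. Its limit $V$ satisfies \eqref{Ydecay} by Fatou's
lemma, and thus stays in $\cB$. Finally, $F(V^k)\to F(V)$ in $\cC([0,T],L^2)$ by
\eqref{lip}. Hence $V(t)=V_0-\int_0^tF(V(s))\,ds$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
(\textbf{Existence and decay}) Take the weight that Lemma \ref{weight} associates with
$U_0$, and put
$$V_0=\big(h^{-1}(n_0-1),\ \bu_0-\mu\be_0,\ \be_0\big)\in\cH.$$
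By \eqref{embed} and Lemma \ref{calculus}(iii),
$$\|V_0\|_Y\leqslant C\|U_0\|_Y\leqslant C\|U_0\|_{\Bs}\leqslant\delta_2,$$
provided that $\delta_0$ is small. None of these constants depends on the weight, so
$\delta_0$ does not depend on $U_0$.

Let $V$ be given by Proposition \ref{global}. It is regular on every $[0,T]$ and satisfies
\eqref{constraint} at $t=0$. By Lemma \ref{equiv}, it yields a solution of
\eqref{EP}--\eqref{data} with $n=1+h(m)>0$, for which
$$U=(h(m),\bw+\mu\be,\be),\qquad U_t=(h'(m)m_t,\bw_t+\mu\be_t,\be_t).$$
Since $V_t=-F(V)$, it follows from \eqref{bounds}, Lemma \ref{calculus}(i) and
\eqref{Ydecay} that
$$\|U(t)\|_Y+\|U_t(t)\|_X\leqslant C\|V(t)\|_Y\leqslant C\|U_0\|_{\Bs}\exp(-\mu t).$$
By \eqref{embed}, this proves \eqref{decay}.

(\textbf{Regularity}) The functions $U$ and $U_t$ are continuous in time with values in
$L^2$, and bounded in $Y$ and $X$ respectively. By \eqref{tail}, they are continuous with
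values in $\Bs$ and $\Bm$ respectively. Thus $U\in\cC^1([0,\infty),\Bm)$. As
$\Bm\hookrightarrow\cC_0$, the functions $U$, $\nabla U$ and $U_t$ are continuous in
$(t,x)$.

(\textbf{Uniqueness}) Let $(n',\bu',\be')$ be any solution on $[0,T]$ with the same data and
with $(n'-1,\bu',\be')\in\cC([0,T],\Bs)\cap\cC^1([0,T],\Bm)$. No smallness is assumed. Since
$n'>0$ and $n'-1\in\cC([0,T],\cC_0)$, the values of $n'$ lie in a compact subset of
$(0,\infty)$. The corresponding $V'$ is therefore regular, and it solves \eqref{damped} by
Lemma \ref{equiv}. Proposition \ref{difference} gives
$$\frac d{dt}\|V-V'\|_{L^2}^2\leqslant2C'\|V-V'\|_{L^2}^2\qquad\text{on }[0,T].$$
Since $V(0)=V'(0)$, we conclude that $V'=V$. \hfill$\square$

\end{document}
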